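\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{question}{\par\vspace{5pt}\noindent\textbf{Question.}\itshape}{\par\vspace{5pt}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\gr}{gr}

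\begin{document}

\title[Complements and embeddings of arrangements]{Complements and embeddings of lattice isomorphic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S22, 52C35, 14E07, 57K30, 57R80}

\begin{abstract}
We show that every Zariski pair of line arrangements, real or not, produces exponentially large Zariski tuples whose complements are homotopy-equivalent, and even diffeomorphic after multiplication by $\RR$. Faster growth is impossible. We then prove that line arrangements with homeomorphic compact exteriors have homeomorphic embeddings in $\CP^2$. The analogous statement fails in the affine plane and in all higher projective spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be a \emph{line arrangement}, that is, a finite non-empty set of lines of $\CP^2$, and let $Z(\A)$ be the union of these lines. The pair $(\CP^2,Z(\A))$, taken up to homeomorphism, is the \emph{topology} of $\A$. It determines the intersection lattice and the complement $M(\A)=\CP^2\setminus Z(\A)$. The lattice gives the cohomology ring of $M(\A)$~\cite{OrlSol}, but not its fundamental group~\cite{Ryb}, even for real-complexified arrangements~\cite{AGV}. Lattice isomorphic arrangements with pairwise different topologies form a \emph{Zariski pair}, or a \emph{Zariski tuple}.

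In the other direction, Jiang and Yau~\cite{JiaYau} recover the lattice from the homeomorphism type of $M(\A)$, while Falk~\cite{Falk} shows that the homotopy type is not enough. Guerville-Ball\'e~\cite[Theorem~1.4]{Gue:homotopy} proved that the lattice and the homotopy type together do not determine the topology. From a Zariski pair subject to two combinatorial conditions, he builds a new one whose complements have isomorphic fundamental groups. They are homotopy-equivalent when the initial pair is real-complexified. In~\cite{Gue:loop}, he also obtains lattice isomorphic arrangements whose complements are homotopy-equivalent and not homeomorphic. This raises two problems.

\begin{question}
How many arrangements of a Zariski tuple can have the same complement up to homotopy? Can two of them have the same complement up to homeomorphism?
\end{question}

Theorem~\ref{thm:main} strengthens the result of~\cite{Gue:homotopy} in three ways. It applies to every Zariski pair, with no combinatorial or reality condition. It produces $2^m$ arrangements with $O(m)$ lines. Their complements are not only homotopy-equivalent, but become diffeomorphic after multiplication by $\RR$. For a suitable initial pair, the complements themselves are pairwise non-homeomorphic. As a consequence, the answer to the first problem for $n$ lines lies between $2^{\lfloor (n-1)/132\rfloor}$ and $4^n$ (Corollary~\ref{cor:growth}).

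For the second problem, consider the compact \emph{exterior} of $\A$, obtained by removing from $\CP^2$ an open regular neighborhood of $Z(\A)$. Theorem~\ref{thm:rigid} says that the exterior determines the topology, for all line arrangements. This is an analogue of the theorem of Gordon and Luecke on knots~\cite{GorLue}. As in~\cite{JiaYau,Gue:loop}, the proof begins with Waldhausen's work on graph manifolds. A homeomorphism of exteriors may exchange lines and multiple points, a case which is set aside in~\cite{Gue:loop} by a stability hypothesis. We show that this happens only through a quadratic Cremona transformation, as in the theorem of Shaw and Werner on Bergman fans of rank~$3$~\cite{ShaWer}, and that such a transformation never changes the topology.

For the open manifold $M(\A)$ our answer is not complete. We prove that its homeomorphism type determines the embedding of the cone over $\A$ in $\CC^3$, but we do not prove that it determines the embedding of $\A$ in $\CP^2$ (see Remark~\ref{rmk:open}).

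Section~\ref{sec:other} shows that this rigidity is special to the projective plane. In the last section, we lower from $14$ to $13$ the number of lines of the homotopy-equivalent Zariski pair of~\cite{Gue:homotopy}, and we give arbitrarily large homotopy-equivalent Zariski tuples made of Galois conjugate arrangements.

\section{Existence of large homotopy-equivalent Zariski tuples}\label{sec:tuples}

\subsection{Combinatorics and lattice isotopy}\mbox{}

A point is \emph{singular} for $\A$ if it lies on at least two lines of $\A$, and \emph{multiple} if it lies on at least three. A lattice isomorphism is a bijection between the lines of two arrangements which preserves concurrency in both directions. Any homeomorphism $Z(\A)\to Z(\A')$ induces one. A union of disjoint arrangements is \emph{generic} if lines from different arrangements meet only in double points. The \emph{cone} $c\A$ is the central arrangement of $\CC^3$ defined by the equations of $\A$.

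\begin{thm}[\cite{Ran}]\label{thm:Randell}
Two ordered arrangements joined by a path along which the lattice is constant have the same topology, and their cones have homeomorphic embeddings in $\CC^3$.
\end{thm}

In particular, the topology is constant on a Zariski open subset of an irreducible variety which parametrizes arrangements with a fixed lattice.

\subsection{Augmentations and homotopy type}\mbox{}

Following~\cite{Gue:homotopy}, an \emph{augmentation} $\A_L^+$ of $\A$ along $L\in\A$ is obtained by adding two new lines which meet on $L$ and contain no singular point of $\A$. The next theorem is due to Williams~\cite{Wil} for real-complexified arrangements. At the level of fundamental groups it follows from~\cite{OkaSak}.

\begin{thm}\label{thm:augment}
For any arrangement $\A$ and any $L,L'\in\A$, the complements of $\A^+_L$ and $\A^+_{L'}$ are homotopy-equivalent.
\end{thm}

\begin{proof}
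Let $\ell\notin\A$ be a line avoiding the singular points, and put $F=\ell\cap M(\A)$. Such lines form a connected family, over which the surfaces $F$ form a locally trivial bundle. Hence the homotopy type of
\[
Y=M(\A)\cup_{F\times\{*\}}\bigl(F\times(S^1\vee S^1)\bigr)
\]
does not depend on $\ell$. We show that $M(\A_L^+)\simeq Y$.

Choose affine coordinates $(s,t)$ on $\CP^2\setminus L$ in which the new lines are $t=c_1$ and $t=c_2$. The lines of $\A\setminus\{L\}$ are graphs over the $t$-axis. So $t:M(\A)\to\CC$ is a locally trivial bundle with fiber $F$ away from the finite set $\Sigma$ of $t$-coordinates of the affine singular points, and $c_1,c_2\notin\Sigma$. Cut $\CC$ along a properly embedded real line into two closed topological half-planes, with $\Sigma\subset\Int H_-$ and $c_1,c_2\in\Int H_+$. The bundle is trivial over $H_+$. Therefore $M_-=t^{-1}(H_-)$ is a deformation retract of $M(\A)$, and
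\[
M(\A_L^+)=M_-\cup_{F\times\partial H_+}\bigl(F\times(H_+\setminus\{c_1,c_2\})\bigr).
\]
The pair $(H_+\setminus\{c_1,c_2\},\partial H_+)$ is homotopy-equivalent to $(S^1\vee S^1,*)$, which gives the claim.
\end{proof}

Given an arrangement $\C$ and a \emph{weight} $w:\C\to\ZZ_{\geq0}$, let $\C^w$ be the result of $w(L)$ successive augmentations along each $L\in\C$. By Theorem~\ref{thm:Randell}, its topology depends neither on the choice of the new lines nor on the order of the augmentations.

\begin{cor}\label{cor:weights}
The homotopy type of $M(\C^w)$ depends only on $\C$ and on the total weight $\sum_L w(L)$.
\end{cor}

\begin{proof}
If $w'$ is obtained from $w$ by moving one unit of weight from $L$ to $L'$, then $\C^w$ and $\C^{w'}$ can be taken to be augmentations of a single arrangement along $L$ and $L'$. Two weights with the same total are joined by a sequence of such moves.
\end{proof}

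\subsection{From homotopy-equivalence to diffeomorphism}\mbox{}

The next statement is in the spirit of Mazur's stable equivalence theorem~\cite{Maz}. We use a theorem of Stallings~\cite{Sta} (see also~\cite{HauJah}): \emph{if $(Q;\partial_0Q,\partial_1Q)$ is a compact smooth $h$-cobordism with $\dim Q\geq5$, then $Q\setminus\partial_1Q$ is diffeomorphic to $\partial_0Q\times[0,1)$.}

\begin{thm}\label{thm:stable}
If $M(\A)$ and $M(\A')$ are homotopy-equivalent, then $M(\A)\times\RR$ and $M(\A')\times\RR$ are diffeomorphic.
\end{thm}

\begin{proof}
The complement $M(\A)$ is a smooth affine surface. The squared distance to a generic point of an ambient affine space is a proper Morse function with finitely many critical points, all of index at most $2$. So $M(\A)\times\RR$ is the interior of a compact $5$-dimensional handlebody $V$ with handles of index at most $2$. It is parallelizable, because $M(\A)$ is open in $\CC^2$. Define $V'$ in the same way.

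Since both manifolds are parallelizable, a homotopy-equivalence $V\to\Int V'$ is homotopic to an immersion~\cite{Phi}. As $2+2<5$, a small perturbation makes this immersion injective on a $2$-dimensional spine of $V$, hence an embedding near this spine. Shrinking $V$ towards its spine, we get an embedding $V\subset\Int V'$ which is a homotopy-equivalence.

Let $Q=V'\setminus\Int V$. The manifold $V$ is built on $\partial V$ with handles of index at least $3$, so $\pi_1(\partial V)\to\pi_1(V)$ is an isomorphism. The same holds for $V'$. By van Kampen's theorem, $\pi_1(Q)\to\pi_1(V')$ is an isomorphism, so both boundary components of $Q$ carry its fundamental group $\pi$ isomorphically. With coefficients in $\ZZ[\pi]$, excision gives $H_*(Q,\partial V)=H_*(V',V)=0$, and duality gives $H_*(Q,\partial V')=0$. Thus $Q$ is an $h$-cobordism. By Stallings' theorem, $\Int V'$ is $V$ with an open collar attached, and so is diffeomorphic to $\Int V$.
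\end{proof}

\subsection{Homotopy-equivalent Zariski tuples}\mbox{}

\begin{thm}\label{thm:main}
Let $(\B^0,\B^1)$ be any Zariski pair with $b$ lines, and let $m\geq1$. There are $2^m$ arrangements $\A^\eps$, $\eps\in\{0,1\}^m$, each with $(10b+2)m+1$ lines, such that:
\begin{enumerate}[(I)]
\item\label{P1} their intersection lattices are isomorphic;
\item\label{P2} their topologies are pairwise different;
\item\label{P3} their complements are homotopy-equivalent, and the manifolds $M(\A^\eps)\times\RR$ are diffeomorphic;
\item\label{P4} if $\pi_1(M(\B^0))\not\cong\pi_1(M(\B^1))$, then no two of the complements are properly homotopy-equivalent, and in particular no two are homeomorphic.
\end{enumerate}
If $\B^0$ and $\B^1$ are real-complexified, the $\A^\eps$ can be chosen real-complexified.
\end{thm}

The idea of placing both members of a pair in one arrangement, and of marking one of them by augmentations, comes from~\cite{Gue:homotopy}. We make $m$ such choices at once, and use a tree to tell them apart.

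Let $\U$ be a generic union of $m$ lines $T_1,\dots,T_m$ and of projective images $\B^j_i$ of $\B^j$, for $1\leq i\leq m$ and $j\in\{0,1\}$. Let $\Gamma$ be the tree with vertex set $\U$ in which $T_i$ is joined to $T_{i+1}$ (for $i<m$) and to every line of $\B_i^0\cup\B_i^1$. For each edge $\{K,K'\}$ of $\Gamma$, add a generic line through the double point $K\cap K'$. Call the result $\C$. Finally, put $\A^\eps=\C^{w_\eps}$, where
\[
w_\eps=2\ \text{ on }\B_i^{\eps_i},\qquad w_\eps=1\ \text{ on }\B_i^{1-\eps_i},\qquad w_\eps(T_1)=1,
\]
and $w_\eps=0$ on the other lines of $\C$. The tree has $(2b+1)m$ vertices and the total weight is $3bm+1$. This gives $2(2b+1)m-1+2(3bm+1)=(10b+2)m+1$ lines. All the generic choices can be made over $\RR$ when the $\B^j$ are real.

\begin{lem}\label{lem:tree}
Any lattice isomorphism $\A^\eps\to\A^{\eps'}$ fixes each $T_i$ and sends $\B_i^{\eps_i}$ onto $\B_i^{\eps'_i}$.
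\end{lem}

\begin{proof}
Call a line \emph{light} if it contains exactly one multiple point. The lines added to $\U$ are light, and each line of $\U$ contains at least two multiple points. So the isomorphism preserves $\U$. Two lines of $\U$ are adjacent in $\Gamma$ if and only if their intersection point lies on a light line. The weight of $K\in\U$ is the number of points of $K$ lying on two light lines. Hence we get an automorphism of $\Gamma$ which carries $w_\eps$ to $w_{\eps'}$.

The vertices of degree greater than $1$ form the path $T_1,\dots,T_m$, in which only $T_1$ has positive weight. So each $T_i$ is fixed. Finally, $\B_i^{\eps_i}$ is the set of neighbors of $T_i$ of weight $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\mbox{}

\noindent$\bullet$ (\ref{P1}): For each $i$ with $\eps_i\neq\eps'_i$, exchange $\B_i^0$ and $\B_i^1$ by a lattice isomorphism. This is an automorphism of the lattice of $\U$ and of the tree $\Gamma$, and it carries $w_\eps$ to $w_{\eps'}$. It therefore extends to a lattice isomorphism $\A^\eps\to\A^{\eps'}$.

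\noindent$\bullet$ (\ref{P2}): Suppose that $\eps_i\neq\eps'_i$. By Lemma~\ref{lem:tree}, a homeomorphism of $\CP^2$ taking $\A^\eps$ to $\A^{\eps'}$ would take one of $\B_i^0$, $\B_i^1$ to the other. This is impossible for a Zariski pair.

\noindent$\bullet$ (\ref{P3}): The total weight does not depend on $\eps$, so Corollary~\ref{cor:weights} and Theorem~\ref{thm:stable} apply.

\noindent$\bullet$ (\ref{P4}): We use Corollary~\ref{cor:proper} below, whose proof does not depend on the present theorem. It applies because each line of $\A^\eps$ contains at least three singular points. A proper homotopy-equivalence thus gives a lattice isomorphism under which corresponding subarrangements have isomorphic fundamental groups. By Lemma~\ref{lem:tree}, this forces $\eps=\eps'$.
\end{proof}

Write $\gr_4(G)$ for the fourth lower central series quotient of a group $G$.

\begin{thm}[\cite{AGV}]\label{thm:AGV}
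There are lattice isomorphic real-complexified arrangements $\B^0,\B^1$ of $13$ lines such that $\gr_4\pi_1(M(\B^0))$ has torsion and $\gr_4\pi_1(M(\B^1))$ is torsion-free.
\end{thm}

\begin{cor}\label{cor:growth}
For every $n\geq1$, there are $2^{\lfloor(n-1)/132\rfloor}$ lattice isomorphic real-complexified arrangements of $n$ lines whose complements are pairwise non-homeomorphic and become diffeomorphic after multiplication by $\RR$. On the other hand, a Zariski tuple of arrangements of $n$ lines has at most $4^n$ members.
\end{cor}

\begin{proof}
For $n>132$, apply Theorem~\ref{thm:main} to the pair of Theorem~\ref{thm:AGV} with $m=\lfloor(n-1)/132\rfloor$. To reach exactly $n$ lines, add generic lines of weight $0$ to $\C$. They contain no multiple point, so the proof is unchanged.

After a projective transformation, any arrangement consists of lines $y=a_ix+b_iz$. Concurrency of three of them is a quadratic equation in the $a_i,b_i$. So these realizations of a given ordered lattice form a Zariski open subset of an intersection of quadrics in $\CC^{2n}$. By B\'ezout's inequality~\cite{Hei}, an algebraic subset of $\CC^r$ defined by any number of equations of degree at most $d$ has at most $d^r$ irreducible components. Here there are at most $4^n$, and each carries at most one topology by Theorem~\ref{thm:Randell}.
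\end{proof}

\section{Non-existence of Zariski pairs with homeomorphic exteriors}\label{sec:rigid}

\subsection{Exterior and boundary manifold}\mbox{}

Let $X$ be the blow-up of $\CP^2$ at the multiple points of $\A$, and let $D=\bigcup_vD_v$ be the preimage of $Z(\A)$. It is a connected normal crossing curve, whose components are the strict transforms of the lines and the exceptional curves. Let $N$ be a closed plumbing neighborhood of $D$. The \emph{exterior} is $E(\A)=X\setminus\Int N$, and the \emph{boundary manifold} is $B=\partial N$. The complement $M(\A)$ is the union of $E(\A)$ and of a collar $B\times[0,\infty)$. Primed letters refer to a second arrangement $\A'$.

\begin{thm}\label{thm:rigid}
Let $\A$ and $\A'$ be any two line arrangements.
\begin{enumerate}[(I)]
\item\label{R1} If $E(\A)$ and $E(\A')$ are homeomorphic, then some homeomorphism of $\CP^2$ takes $\A$ to $\A'$.
\item\label{R2} If $M(\A)$ and $M(\A')$ are homeomorphic, then some homeomorphism of $\CC^3$ takes $c\A$ to $c\A'$.
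\end{enumerate}
\end{thm}

We say that $\A$ is \emph{split} if one of its lines contains at most two singular points. All the other lines then pass through these points, and the realizations of the lattice form an irreducible variety. By the theorem of Jiang and Yau~\cite{JiaYau}, \emph{arrangements with homeomorphic complements have isomorphic lattices}. Together with Theorem~\ref{thm:Randell}, this proves Theorem~\ref{thm:rigid} when $\A$ or $\A'$ is split. For the rest of this section, \emph{we assume that neither is split}.

We use two theorems of Waldhausen~\cite[Theorems~6.1 and~7.1]{Wal:large}. A homotopy-equivalence between closed orientable Haken manifolds is homotopic to a homeomorphism. Two homeomorphisms between orientable Haken manifolds with non-empty incompressible boundary, which are homotopic relative to the boundary, are isotopic relative to the boundary.

\begin{lem}\label{lem:extend}
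The manifold $B$ is Haken, hence aspherical. Every homeomorphism $\psi:B\to B'$ extends to a homeomorphism $N\to N'$ which sends each component $D_v$ of $D$ onto a component $D'_{v'}$ of $D'$.
\end{lem}

\begin{proof}
Let $F_v$ be $D_v$ with a small open disc removed around each crossing of $D$. Then $N$ is the union of disc bundles over the $F_v$ and of one bidisc $\{|z|,|w|\leq1\}$ at each crossing, in which $D=\{zw=0\}$. Its boundary is the union of the circle bundles $B_v\to F_v$, glued along the tori $\{|z|=|w|=1\}$. On such a torus, the two fibrations are the coordinate projections.

Since $\A$ is not split, each $F_v$ is a sphere with at least three holes. So $B_v\cong F_v\times S^1$ is irreducible with incompressible boundary, and the fiber generates the center of $\pi_1(B_v)$. The fibers of adjacent pieces are independent in their common torus. Hence $B$ is Haken and the tori form its JSJ decomposition, which is unique up to isotopy~\cite{Wal:graph,JacSha}.

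An isotopy of $\psi$ can be absorbed in a collar of $B$ in $N$. So we may assume that $\psi$ sends each $B_v$ onto a piece $B'_{v'}$. It then preserves the classes of the fibers up to sign. After a further isotopy, it has the form $(z,w)\mapsto(z^{\pm1},w^{\pm1})$ on each torus, up to the order of the coordinates.

Fix $v$, and trivialize the circle bundles $B_v$ and $B'_{v'}$ so that $\psi$ preserves the class of the oriented fiber. Write $\psi(x,1)=(\beta_0(x),\lambda(x))$. The map $\beta_0:F_v\to F'_{v'}$ is a homotopy-equivalence and restricts to a homeomorphism between the boundaries. By Nielsen's theorem, it is homotopic relative to the boundary to a homeomorphism $\beta$. The bundle map $\psi_v(x,z)=(\beta(x),\lambda(x)z)$ agrees with $\psi$ on $\partial B_v$. It is also homotopic to $\psi$ relative to $\partial B_v$: the homotopy is given on $(F_v\times\{1\})\cup\partial B_v$, the remaining cells can be taken of dimensions $2$ and $3$, and $B'_{v'}$ is aspherical. By Waldhausen's theorem, we may assume that $\psi=\psi_v$ on each $B_v$.

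Now $\psi$ extends radially over the disc bundles. It extends over each bidisc by the identity or complex conjugation in each coordinate. These extensions agree where they overlap, and have the required property.
\end{proof}

\subsection{Triangular arrangements and Cremona transformations}\mbox{}

An arrangement is \emph{triangular} if, in suitable coordinates, it consists of the three lines $xyz=0$ and of lines
\[
x=a_iy,\qquad y=b_jz,\qquad z=c_kx\qquad(a_i,b_j,c_k\in\CC^*),
\]
each of the three families being non-empty. Let $\A^*$ be obtained by inverting all the parameters $a_i,b_j,c_k$.

\begin{lem}\label{lem:cremona}
Let $\A$ be triangular.
\begin{enumerate}
\item The map $\sigma(x:y:z)=(x^{-1}:y^{-1}:z^{-1})$ lifts to an isomorphism $(X,D)\to(X^*,D^*)$. The preimages of the exceptional curves of $X^*$ are the strict transforms of the three sides of the triangle and the exceptional curves which do not lie over its vertices.
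\item The arrangements $\A$ and $\A^*$ have the same topology.
\end{enumerate}
\end{lem}

\begin{proof}
The multiple points of $\A$ are the three vertices and one triple point in the torus $\{xyz\neq0\}$ for each element of $J=\{(i,j,k)\mid a_ib_jc_k=1\}$. The map $\sigma$ is an automorphism of the blow-up of the three vertices, and it exchanges the exceptional curves with the opposite sides. On the torus, it takes the lines and triple points of $\A$ to those of $\A^*$. This proves~(1).

Let $G$ be the algebraic group of all the vectors of non-zero parameters which satisfy $a_ib_jc_k=1$ for $(i,j,k)\in J$. Those which realize the lattice of $\A$ form a Zariski open subset $G'\subset G$. If $\tau\in G'$ is the vector of $\A$, then $\tau^{-1}$ and $\bar\tau$ belong to $G'$. The path $r\mapsto\tau^{-1}|\tau|^{2r}$, $0\leq r\leq1$, defined coordinatewise, joins $\tau^{-1}$ to $\bar\tau$ in $G$. So these two points lie on the same connected component of $G$, and this component is irreducible. By Theorem~\ref{thm:Randell}, $\A^*$ has the topology of the complex conjugate of $\A$, which is that of $\A$.
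\end{proof}

\subsection{Extension to the projective plane}\mbox{}

A \emph{weak equivalence} from $\A$ to $\A'$ is a continuous map $f:\CP^2\to\CP^2$ with $f^{-1}(Z(\A'))=Z(\A)$, which sends a neighborhood of $Z(\A)$ homeomorphically onto a neighborhood of $Z(\A')$, and which restricts to a homotopy-equivalence $M(\A)\to M(\A')$.

\begin{propo}\label{prop:key}
Let $g:E(\A)\to E(\A')$ be a homotopy-equivalence which restricts to a homeomorphism $B\to B'$. Extend it by Lemma~\ref{lem:extend} to a map $\hat g:X\to X'$. Then there is a homeomorphism $\theta$ of $M(\A)$ such that $\hat g\circ\theta:M(\A)\to M(\A')$ extends to a weak equivalence from $\A$ to $\A'$.
\end{propo}

\begin{proof}
By the Mayer--Vietoris sequence, $\hat g$ is an isomorphism on homology. In particular it has degree $\delta=\pm1$, and $\A$ and $\A'$ have the same number $s$ of multiple points. The map $\phi=\hat g_*:H_2(X)\to H_2(X')$ multiplies intersection numbers by $\delta$, and $\phi[D_v]=\pm[D'_{v'}]$.

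\noindent$\bullet$ \emph{Signs.} Suppose that $\delta=-1$. Both intersection forms have signature $(1,s)$, so $s=1$. A line of $\A$ which misses the multiple point has square $+1$, so it is sent to a component of square $-1$. The only such component of $D'$ is the exceptional curve. Thus at most one line misses the multiple point, and $\A$ is split, which we have excluded. Hence $\delta=1$.

Two components which meet have intersection number $1$, so they have the same sign in $\phi[D_v]=\pm[D'_{v'}]$. Since $D$ is connected, all the signs are equal. Replacing $\phi$ by $-\phi$ if necessary, we get an isometry with $\phi[D_v]=[D'_{v'}]$ for all $v$.

\noindent$\bullet$ \emph{The class of a line.} The classes $[D_v]$ generate $H_2(X)$, and the canonical class $\kappa$ satisfies $\kappa\cdot D_v=-2-D_v^2$. Therefore $\phi(\kappa)=\kappa'$. Let $h$ and $h'$ be the classes of general lines, let $e_P$ be the exceptional classes of $X$, and write
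\[
\eta=\phi^{-1}(h')=d\,h-\sum_Pr_P\,e_P.
\]
The number $\eta\cdot D_v$ equals $0$ if $D'_{v'}$ is exceptional, and $1$ otherwise. In particular $r_P=\eta\cdot e_P\in\{0,1\}$. With $r=\sum_Pr_P$, the equalities $\eta^2=1$ and $\kappa\cdot\eta=-3$ become
\[
d^2-r=1,\qquad 3d-r=3.
\]
So $(d,r)$ is $(1,0)$ or $(2,3)$.

\noindent$\bullet$ \emph{The case $d=1$.} Here $\eta=h$, so $\hat g$ matches the exceptional curves of $X$ with those of $X'$. It descends to a weak equivalence, and we take for $\theta$ the identity.

\noindent$\bullet$ \emph{The case $d=2$.} Here $\eta=2h-e_{P_1}-e_{P_2}-e_{P_3}$ for three multiple points $P_i$. The product of $\eta$ with the strict transform of $L\in\A$ is $2-\#(L\cap\{P_1,P_2,P_3\})$, so each line contains one or two of the $P_i$. Exactly $s$ components of $D$ are orthogonal to $\eta$, and $s-3$ of them are exceptional. So exactly three lines contain two of the $P_i$. They are the sides of a triangle with vertices $P_1,P_2,P_3$, and $\A$ is triangular.

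By Lemma~\ref{lem:cremona}(1), $\hat g\circ\sigma^{-1}$ matches the exceptional curves of $X^*$ with those of $X'$. It descends to a weak equivalence from $\A^*$ to $\A'$. Compose it with a homeomorphism $\chi$ of $\CP^2$ taking $\A$ to $\A^*$, given by Lemma~\ref{lem:cremona}(2). This proves the statement with $\theta=\sigma^{-1}\circ\chi$.
\end{proof}

\begin{cor}\label{cor:proper}
If two non-split arrangements $\A,\A'$ have properly homotopy-equivalent complements, then there is a weak equivalence $f$ from $\A$ to $\A'$. It induces a lattice isomorphism, and an isomorphism $\pi_1(M(\Sub))\to\pi_1(M(f(\Sub)))$ for each subarrangement $\Sub\subset\A$.
\end{cor}

\begin{proof}
A proper homotopy-equivalence sends $B\times[r,\infty)$ into $B'\times[0,\infty)$ for large $r$. The resulting map $B\to B'$ is a homotopy-equivalence, with inverse given in the same way by a proper homotopy inverse. Collapsing the collar of $M(\A')$, we obtain a homotopy-equivalence of exteriors which restricts to a homotopy-equivalence of boundaries. By Waldhausen's theorem, we can deform it so that this restriction is a homeomorphism. Proposition~\ref{prop:key} then gives $f$.

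The map $f$ is a homeomorphism near $Z(\A)$. So it induces a lattice isomorphism, and it sends meridians to meridians up to conjugacy and inversion. The last claim follows, since $\pi_1(M(\Sub))$ is the quotient of $\pi_1(M(\A))$ by the meridians of the lines of $\A\setminus\Sub$.
\end{proof}

For Theorem~\ref{thm:rigid}(\ref{R2}) we need the following case of the Borel conjecture. \emph{If $B$ is a closed aspherical $3$-manifold, then any homotopy-equivalence between $B\times[0,1]\times S^1$ and a compact topological $5$-manifold, which is a homeomorphism on the boundary, is homotopic relative to the boundary to a homeomorphism.} Indeed, the Farrell--Jones conjecture holds for $3$-manifold groups and passes to direct products~\cite{BFL}, and it implies the Borel conjecture relative to the boundary in dimension at least $5$ (see~\cite{DavHil}).

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]\mbox{}

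\noindent$\bullet$ (\ref{R1}): Apply Proposition~\ref{prop:key} to a homeomorphism $g$. The resulting weak equivalence is a continuous bijection of $\CP^2$, hence a homeomorphism.

\noindent$\bullet$ (\ref{R2}): Identify $M(\A)$ with $M(\A')$ by a homeomorphism. Enlarging the exteriors along their collars, choose $E'_0\subset E_0\subset E'_1\subset E_1$, each in the interior of the next, where the $E_i$ are exteriors of $\A$ and the $E'_i$ are exteriors of $\A'$. Among the four collars complementary to them, the composite of two consecutive inclusions is a homotopy-equivalence. So each inclusion is one, and $W=E'_1\setminus\Int E_0$ is an $h$-cobordism from $B=\partial E_0$ to $B'=\partial E_1'$.

By Waldhausen's theorem, the inclusion $B\to W$ is homotopic to a homeomorphism onto $B'$. Such a homotopy is a homotopy-equivalence $\rho:B\times[0,1]\to W$ which is a homeomorphism on the boundary. Write $E_1=E_0\cup(B\times[0,1])$, and define $g:E_1\to E'_1$ to be the identity on $E_0$ and $\rho$ on $B\times[0,1]$. Proposition~\ref{prop:key} gives a map $f:\CP^2\to\CP^2$ taking $Z(\A)$ onto $Z(\A')$. On $V=\theta^{-1}(B\times[0,1])\subset M(\A)$ it equals $\rho\circ\theta$, and it sends $\CP^2\setminus\Int V$ homeomorphically onto $\CP^2\setminus\Int W$.

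The map $f$ is an isomorphism on homology, so it pulls back the Hopf bundle to itself or to its conjugate. It is therefore covered by a map $\tilde f:S^5\to S^5$ which is an isometry on each fiber. The Hopf bundle is trivial over $V$ and over $W$, since each of them misses a line. So the part of $\tilde f$ over $V$ is a homotopy-equivalence $V\times S^1\to W\times S^1$ which is a homeomorphism on the boundary. By the statement recalled above, we can replace this part by a homeomorphism with the same boundary values. We obtain a homeomorphism of $S^5$ taking the link of $c\A$ to the link of $c\A'$, and we extend it radially to $\CC^3$.
\end{proof}

\begin{rmk}\label{rmk:algebraic}
If $M(\A)$ and $M(\A')$ are isomorphic as algebraic varieties, then the exteriors are diffeomorphic. This follows from the uniqueness of algebraic neighborhoods~\cite{Dur}, applied in a common compactification. So no Zariski pair of line arrangements has isomorphic complements.
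\end{rmk}

\begin{rmk}\label{rmk:open}
We do not know whether the hypothesis of~(\ref{R2}) implies the conclusion of~(\ref{R1}). It does whenever the cobordism $W$ above is a product. A counterexample would therefore give an invertible $4$-dimensional cobordism between graph manifolds which is not topologically a product. The usual methods of $4$-dimensional topology do not exclude this, since $\pi_1(B)$ contains non-abelian free groups; see~\cite{OAI}, where the failure of disc embedding for such groups is announced.
\end{rmk}

\section{Zariski tuples with the same complement in other spaces}\label{sec:other}

Eschenbrenner and Falk~\cite{EscFal} used parallel connections to construct arrangements of higher rank with diffeomorphic complements and different lattices. Combining this operation with Theorem~\ref{thm:main}, we can also keep the lattice fixed.

\begin{thm}\label{thm:other}
Let $k\geq2$. In each of the following classes there are $k$ real-complexified arrangements with isomorphic intersection posets and pairwise non-homeomorphic embeddings:
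\begin{enumerate}[(I)]
\item\label{O1} central arrangements of $\CC^3$, with diffeomorphic complements;
\item\label{O2} affine line arrangements of $\CC^2$, with algebraically isomorphic complements;
\item\label{O3} essential hyperplane arrangements of $\CP^d$, for any given $d\geq3$, with algebraically isomorphic complements.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\A_1,\dots,\A_k$ be distinct members of the family of Theorem~\ref{thm:main} built on the pair of Theorem~\ref{thm:AGV}. Recall that a homeomorphism between two embedded hyperplane arrangements sends hyperplanes to hyperplanes, and so identifies the complements of corresponding subarrangements. Note also that $\gr_4(G\times\ZZ)=\gr_4(G)$.

\noindent$\bullet$ (\ref{O1}): The complement of $c\A_j$ is $M(\A_j)\times\CC^*\cong M(\A_j)\times\RR\times S^1$, so these complements are diffeomorphic. By Lemma~\ref{lem:tree}, a homeomorphism between two of the embeddings would give a homeomorphism between $M(\B^0)\times\CC^*$ and $M(\B^1)\times\CC^*$. This contradicts Theorem~\ref{thm:AGV}.

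\noindent$\bullet$ (\ref{O2}): Move the $\A_j$ by real projective transformations so that their union $\mathcal D$ is generic. Let $\ell_j$ be the line $T_1$ of $\A_j$, and let $\mathcal D_j$ be the affine arrangement $\mathcal D\setminus\{\ell_j\}$ of the plane $\CP^2\setminus\ell_j$. All the $\mathcal D_j$ have complement $M(\mathcal D)$. Their posets are isomorphic, because exchanging $\A_i$ and $\A_j$ gives an automorphism of the lattice of $\mathcal D$ which sends $\ell_i$ to $\ell_j$.

A homeomorphism taking $\mathcal D_i$ to $\mathcal D_j$ preserves concurrency and parallelism. So it induces an automorphism of the lattice of $\mathcal D$ which sends $\ell_i$ to $\ell_j$. Since $\Gamma$ is connected, $\A_1,\dots,\A_k$ are the classes of the equivalence relation on $\mathcal D$ generated by sharing a multiple point. The automorphism thus sends $\A_i$ to $\A_j$. If $i\neq j$, then by Lemma~\ref{lem:tree} it sends a copy $\Sub$ of one of $\B^0,\B^1$ to a copy $\Sub'$ of the other. Hence $M(\Sub\cup\{\ell_i\})$ and $M(\Sub'\cup\{\ell_j\})$ are homeomorphic. But $\ell_i$ and $\ell_j$ are generic for $\Sub$ and $\Sub'$, and adding a generic line multiplies the fundamental group by $\ZZ$~\cite{OkaSak}. This again contradicts Theorem~\ref{thm:AGV}.

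\noindent$\bullet$ (\ref{O3}): Let $\nu=|\mathcal D|$, and let $t_1,\dots,t_{d-2}$ be the last coordinates of $\CC^2\times\CC^{d-2}\subset\CP^d$. Let $\mathcal H_j$ consist of the hyperplane at infinity $H_\infty$, the hyperplanes $K\times\CC^{d-2}$ for $K\in\mathcal D_j$, and the hyperplanes $t_u=c$ for $1\leq u\leq d-2$ and $c\in\{1,\dots,\nu\}$. These arrangements are essential and lattice isomorphic, and they all have complement $M(\mathcal D)\times(\CC\setminus\{1,\dots,\nu\})^{d-2}$.

The flats of codimension $2$ lying on at least three hyperplanes are of two kinds. Those of the first kind come from the multiple points of $\mathcal D$ and have multiplicity at most $\nu$. Those of the second kind are the intersections of $H_\infty$ with the hyperplanes $t_u=c$, and have multiplicity $\nu+1$. Only $H_\infty$ contains flats of both kinds, and the $K\times\CC^{d-2}$ are the hyperplanes containing no flat of the second kind. So a homeomorphism taking $\mathcal H_i$ to $\mathcal H_j$ restricts to a homeomorphism of $\CC^d$ taking $\mathcal D_i\times\CC^{d-2}$ to $\mathcal D_j\times\CC^{d-2}$. The argument of~(\ref{O2}) shows that $i=j$.
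\end{proof}

\section{Two explicit examples}\label{sec:examples}

\subsection{With thirteen lines}\mbox{}

For a primitive $10$th root of unity $a$, let $\M_a$ be the arrangement of~\cite{Gue:ZP} defined by the linear forms
\[
\begin{array}{lll}
L_1: z, & L_2: x+y-z, & L_3: x,\\
L_4: y, & L_5: x-z, & L_6: y-z,\\
L_7: -a^3x+z, & L_8: y-az, & L_9: (a-1)x-y+z,\\
L_{10}: -a(a-1)(x-z)+y,\quad & L_{11}: -a(a-1)x+y-az.\quad &
\end{array}
\]
By~\cite[Theorem~2.2]{Gue:homotopy}, the augmentations of $\M_a$ and $\M_{a^7}$ along $L_1$ form a Zariski pair with isomorphic fundamental groups.

\begin{thm}
The complements of these two arrangements of $13$ lines are homotopy-equivalent, and become diffeomorphic after multiplication by $\RR$. Their exteriors are not homeomorphic.
\end{thm}

\begin{proof}
Put $c=a^7$. From $a^4-a^3+a^2-a+1=0$ we get
\[
c^3=a,\qquad c=a^{-3}=\frac{a^2-a+1}{a(a-1)},\qquad -c(c-1)=\frac a{a-1}.
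\]
These identities show that substituting $(x+y-z,\,z,\,x)$ for $(x,y,z)$ turns the form $L_i$ of $\M_a$ into a multiple of the form $L_{\varsigma(i)}$ of $\M_c$. Here $\varsigma=(1\;3\;2\;4)(5\;6)(7\;9\;10\;8)$ is the combinatorial automorphism of~\cite{Gue:ZP}. So an augmentation of $\M_c$ along $L_1$ is projectively equivalent to an augmentation of $\M_a$ along $L_4$. Theorems~\ref{thm:augment}, \ref{thm:stable} and~\ref{thm:rigid} now give the three claims.
\end{proof}

\subsection{With cyclotomic arrangements}\mbox{}

Let $q\geq3$ and $\zeta=\exp(2\pi\sqrt{-1}/q)$. Consider the triangular arrangement $\mathcal R$ defined by
\[
xyz\,(x^q-y^q)(y^q-z^q)(z^q-x^q)=0,
\]
and let $K_i$ be its line $x=\zeta^iy$. Augment $\mathcal R$ along $K_0$ and along $K_1$ with lines defined over $\QQ(\zeta)$. For $k\in(\ZZ/q\ZZ)^\times$, let $\mathcal R_k$ be the image of this arrangement under the Galois automorphism $\zeta\mapsto\zeta^k$. It has $3q+7$ lines, and is obtained by augmenting $\mathcal R$ along $K_0$ and $K_k$.

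Cadegan-Schlieper~\cite{Cad} used linking invariants to distinguish the ordered and oriented topologies of the conjugates of the reflection arrangement of $G(q,q,3)$. The proof below uses a covering space instead.

\begin{thm}
The Galois conjugate arrangements $\mathcal R_k$ are lattice isomorphic, and the manifolds $M(\mathcal R_k)\times\RR$ are diffeomorphic. The complements $M(\mathcal R_k)$ and $M(\mathcal R_{k'})$ are properly homotopy-equivalent if and only if $k'\equiv\pm k\pmod q$. This gives a homotopy-equivalent Zariski tuple with $\varphi(q)/2$ members.
\end{thm}

\begin{proof}
Galois conjugation preserves the lattice, and the diffeomorphisms come from Corollary~\ref{cor:weights} and Theorem~\ref{thm:stable}. Complex conjugation takes $\mathcal R_k$ to $\mathcal R_{-k}$.

Conversely, suppose that the complements are properly homotopy-equivalent, and let $f$ be a weak equivalence from $\mathcal R_k$ to $\mathcal R_{k'}$ given by Corollary~\ref{cor:proper}. The four added lines are the only ones containing exactly one multiple point. So $f$ preserves $\mathcal R$ and sends $\{K_0,K_k\}$ to $\{K_0,K_{k'}\}$. The three vertices are the only points of multiplicity greater than $3$. So $f$ preserves the triangle, and it preserves the family of the $K_i$. It restricts to a self-map of the torus $\{xyz\neq0\}$ which is an isomorphism on the fundamental group.

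The universal cover of the torus is the plane $\{u_1+u_2+u_3=0\}\subset\CC^3$, where $x/y$, $y/z$ and $z/x$ are the three functions $\exp(2\pi\sqrt{-1}\,u_r/q)$. The preimage of $Z(\mathcal R)$ is the union of the lines $u_1=i$, $u_2=j$ and $u_3=l$, for $i,j,l\in\ZZ$. The line $u_1=i$ covers $K_i$, and three lines from different families are concurrent exactly when $i+j+l=0$.

A lift of $f$ is equivariant for an automorphism of the deck group, so it restricts to a homeomorphism of this union of lines. It preserves the first family, and preserves or exchanges the other two. In both cases, we get bijections $\alpha,\beta,\gamma$ of $\ZZ$ such that
\[
i+j+l=0\quad\Longrightarrow\quad\alpha(i)+\beta(j)+\gamma(l)=0.
\]
Comparing $(i,j,l)$ with $(i+1,j-1,l)$ gives $\alpha(i+1)-\alpha(i)=\beta(j)-\beta(j-1)$ for all $i$ and $j$. So $\alpha$ is affine, and its slope is $\pm1$ because it is bijective. As $\{\alpha(0),\alpha(k)\}\equiv\{0,k'\}\pmod q$, we conclude that $k'\equiv\pm k\pmod q$.
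\end{proof}

\end{document}
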